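\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Volume change under drilling:\\ the optimal dependence on the tube radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drilling a geodesic of length $l$ and tube radius $R$ from a hyperbolic 3--manifold raises the volume by at most $\frac{\pi l}{2}(1+e^{-2R}\coth 2R)$. We prove this, and show that for every $R>0$ the first term is sharp and the second is sharp up to a universal factor. In particular, drilling can multiply the volume by a constant times $R^{-3}$. As corollaries, Bridgeman's inequality holds for shortest geodesics in closed orientable manifolds, and arbitrarily thin tubes can fill a definite fraction of a hyperbolic 3--manifold.
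\end{abstract}

\section{Introduction}

Let $\g$ be a simple closed geodesic of length $l$ in an orientable hyperbolic 3--manifold $M$ of finite volume, and suppose that the open tube of radius $R$ about $\g$ is embedded. By work of Kerckhoff and Thurston, $M_\g=M-\g$ has a complete hyperbolic metric. Agol \cite{Ag} proved that its volume satisfies
$$\vol(M_\g)\le(\coth R)^{\frac52}(\coth 2R)^{\frac12}\vol(M).$$
Using Perelman's work, Agol and Dunfield \cite[Theorem 10.1]{AST} lowered the bound to
\begin{equation}\label{AD}
\coth^3 2R\,\Bigl(\vol(M)+\frac{\pi l}{2}\tanh R\tanh 2R\Bigr).
\end{equation}
Recently Viaggi \cite{Vi} removed the factor in front of $\vol(M)$: for $R<1$, the increase in volume is at most $Cl/R$, where $C$ is an unspecified universal constant. For short geodesics the increase is asymptotic to $\pi l/2$, by Neumann and Zagier \cite{NZ} and Hodgson and Kerckhoff \cite{HK}. As $R\to0$, the estimates above allow drilling to multiply the volume by about $R^{-3}$, and they leave open whether this can happen.

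In theorem \ref{bound} we show that, for all $l$ and $R$,
$$\vol(M_\g)\le\vol(M)+\frac{\pi l}{2}\bigl(1+e^{-2R}\coth 2R\bigr).$$
This implies the bounds of Agol, Agol--Dunfield and Viaggi, and gives the Neumann--Zagier constant in the limit $R\to\infty$ with no condition on the length. Our main result, theorem \ref{sharp}, is a converse. For every $R>0$, the reverse inequality holds for some $M$ and $\g$ once $e^{-2R}\coth 2R$ is multiplied by a universal positive constant. The same examples give the optimal order of $\vol(M_\g)/\vol(M)-1$, which is $R^{-3}$ for small $R$ and $e^{-2R}$ for large $R$. Most of the paper goes into the examples with small $R$, which come from a rational quadratic form of signature $(3,3)$. As an application, the inequality $\vol(M_\g)\le\vol(M)+\pi l$ proposed by Bridgeman \cite{Br} holds whenever $R\ge .305$, and hence for a shortest geodesic in every closed orientable $M$.

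\section{Estimates}

\begin{theorem}\label{bound}
Let $M$ be an orientable hyperbolic 3--manifold of finite volume. Let $\g\subset M$ be a simple closed geodesic, or a geodesic link, of total length $l$, with an embedded open tube $C$ of radius $R$. Then
$$\vol(M_\g)\le\vol(M)+\frac{\pi l}{2}\bigl(1+e^{-2R}\coth 2R\bigr)\le\coth R\,\coth^2 2R\,\vol(M).$$
\end{theorem}

\begin{theorem}\label{sharp}
There is a constant $c>0$ with the following property. For every $R>0$ there are a closed orientable hyperbolic 3--manifold $M$ and a simple closed geodesic $\g\subset M$, of length $l$ and with an embedded tube of radius $R$, such that
\begin{align*}
\vol(M_\g)&\ge\vol(M)+\frac{\pi l}{2}\bigl(1+c\,e^{-2R}\coth 2R\bigr),\\
\vol(M_\g)&\ge\bigl(1+c\,(\coth R\,\coth^2 2R-1)\bigr)\vol(M).
\end{align*}
\end{theorem}

\noindent{\bf Remark}\quad The first bound in theorem \ref{bound} is smaller than (\ref{AD}) by $(\coth^32R-1)\vol(M-C)$. The cruder bound $\coth R\coth^22R\,\vol(M)$ also follows from (\ref{AD}).

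\medskip
Theorem \ref{bound} comes from combining two known ideas. Like Agol and Dunfield, we replace $C$ by a cusp whose boundary has the same mean curvature. Like Viaggi, we compare volumes through an integral of the scalar curvature $S$, so that $M-C$ need not be rescaled. The comparison is the following consequence of Perelman's work.

\begin{theorem}\label{perelman}
If $N$ is a closed orientable hyperbolic 3--manifold, then every Riemannian metric $\nu$ on $N$ satisfies
$$\vol(N)\le\mathcal V(\nu):=\int_N(|S_\nu|/6)^{3/2}\,d\vol_\nu.$$
\end{theorem}

Indeed, the Yamabe invariant of $N$ is $-6\vol(N)^{2/3}$ \cite[Proposition 93.10]{KL}, and by H\"older's inequality the Yamabe constant of $\nu$ is at least $-6\mathcal V(\nu)^{2/3}$; see \cite[Section 2]{Vi}.

We will also use the curvature of a metric
\begin{equation}\label{warp}
dr^2+f(r)^2d\theta^2+g(r)^2d\lambda^2.
\end{equation}
The coordinate planes have sectional curvatures $-f''/f$, $-g''/g$ and $-f'g'/fg$, and every sectional curvature lies between the least and the greatest of these \cite[Section 2]{Ag}.

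\begin{proof}[Proof of theorem \ref{bound}]
By continuity we may assume that a slightly larger tube is embedded. Its metric is (\ref{warp}) with $f=\sinh r$ and $g=\cosh r$. If we write $f=e^{a+b}$ and $g=e^{a-b}$ in (\ref{warp}), then
$$S=-4a''-6(a')^2-2(b')^2,\qquad d\vol=e^{2a}\,dr\,d\theta\,d\lambda.$$
In the hyperbolic tube $a'(R)=k$, where $k=\coth 2R$. Keep $a$ and $b$ for $r\ge R$, and for $-\infty<r\le R$ put
$$a(r)=a(R)+k(r-R),\qquad b(r)=b(R).$$
This replaces $C$ by cusps of constant curvature $-k^2$ and total volume $\pi l\sinh R\cosh R/k$. Near $r=R$, the functions $a'$ and $b$ are Lipschitz. Mollify $a$ and $b$ there, using a fixed cutoff, to get smooth metrics $\nu_\epsilon$ on $M_\g$. Since $b''$ does not occur in $S$, their scalar curvatures are uniformly bounded and converge almost everywhere. Hence
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\mathcal V(\nu_\epsilon)=\vol(M)-\pi l\sinh^2R+\pi l k^2\sinh R\cosh R.
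\end{equation}

We claim that $\vol(M_\g)\le\mathcal V(\nu_\epsilon)$. Each end of $\nu_\epsilon$ is a cusp of constant curvature. Fix a flat cross-section in each. For any slope there is a tube of the same constant curvature whose boundary is isometric to the cross-section and whose meridian is that slope. As the slope gets longer, the radius of this tube tends to infinity. So its volume tends to that of the cusp, and a collar of its boundary converges smoothly to a collar in the cusp. Patching on the collars, we get metrics on closed Dehn fillings $N_n$ of $M_\g$ for which $\mathcal V$ tends to $\mathcal V(\nu_\epsilon)$. By Thurston's Dehn filling theorem \cite{Th}, $N_n$ is hyperbolic for large $n$ and $\vol(N_n)\to\vol(M_\g)$. The claim now follows from theorem \ref{perelman}.

The right side of (\ref{limit}) equals $\vol(M)+\frac{\pi l}2(1+e^{-2R}\coth2R)$. It also equals $\vol(M-C)+k^2\coth R\,\vol(C)$, which gives the second inequality.
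\end{proof}

The substance of theorem \ref{sharp} is the case of thin tubes, which we state now and prove in section \ref{examples}.

\begin{theorem}\label{thin}
There are constants $c,R_0>0$ and a closed orientable hyperbolic 3--manifold $M_0$ such that, for each $0<R\le R_0$, some finite cover $M$ of $M_0$ contains a simple closed geodesic $\g$ with an embedded tube of radius $R$ and
$$\vol(M_\g)\ge cR^{-3}\vol(M).$$
If $\g$ is allowed to be a geodesic link, one may take $M=M_0$.
\end{theorem}

\begin{proof}[Proof of theorem \ref{sharp}]
After decreasing $R_0$, the examples of theorem \ref{thin} satisfy
$$\vol(M_\g)-\vol(M)\ge\frac{c}{2R^3}\vol(M)\ge\frac{c\pi l}{2R}\ge\frac{\pi l}{2}\Bigl(1+\frac c{2R}\Bigr),$$
because $\vol(M)\ge\pi l\sinh^2R$. This settles the range $R\le R_0$.

For $R\ge R_0$ we use the figure eight knot. For $0\le\alpha<2\pi/3$, there is a hyperbolic cone structure on $S^3$ with angle $\alpha$ along this knot. Its volume is $\frac12\int_\alpha^{2\pi/3}l(t)\,dt$, where the length $l(\alpha)$ of the knot is given by $\cosh(l(\alpha)/2)=1+\cos\alpha-\cos2\alpha$ \cite{MR}. Thus
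$$l(\alpha)=2\sqrt3\,\alpha\bigl(1-\alpha^2/3+O(\alpha^4)\bigr).$$
Let $\alpha=2\pi/n$, let $M$ be the $n$--fold cyclic branched cover, and let $\g$ be the branch locus. Then $\g$ is a simple closed geodesic of length $l=l(\alpha)$, we have $\vol(M)=O(n)$, and
$$\vol(M_\g)-\vol(M)=\frac\pi\alpha\int_0^\alpha l(t)\,dt=\frac{\pi l}2\Bigl(1+\frac{\alpha^2}6+O(\alpha^4)\Bigr).$$
In particular $\vol(M_\g)/\vol(M)-1$ is at least a constant times $n^{-2}$.

Two distinct lifts of $\g$, at complex distance $\zeta$, are axes of rotations of order $n$ which generate a nonelementary discrete group. J\o rgensen's inequality \cite{Jo} gives
$$4\sin^2(\pi/n)+4\sin^4(\pi/n)\,|\sinh\zeta|^2\ge1.$$
So for large $n$ the tube radius of $\g$ is at least $\log n-O(1)$. Take $n=\lceil Ke^R\rceil$, with $K$ a large constant. Both inequalities follow, since $e^{-2R}\coth2R$ and $\coth R\coth^22R-1$ are $O(e^{-2R})$ for $R\ge R_0$.
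\end{proof}

\section{Examples}\label{examples}

The plan for theorem \ref{thin} is as follows. We find geodesic links $L_\delta$ in one arithmetic manifold $M_0$ whose strands are at least $\delta$ apart. Near a definite fraction of the points of $M_0$, the link magnified by $1/\delta$ resembles a fixed packing of Euclidean tubes which blocks every view from the origin. The barycenter method shows that each $\delta$--ball of such points contributes a definite amount to the volume of the complement. Finally we pass to a cover, discard about half of the components, and splice the rest into one geodesic.

The arithmetic that keeps the strands apart is a quantitative form of the obstruction to intersections found by Chinburg and Reid \cite{CR}. Families of lines parametrized by lattice points also appear in work of Kallenberg \cite{Ka}.

\subsection*{The links}

Record the oriented line through $p\in\RR^3$ with direction $v\ne0$ by its Pl\"ucker vector $\xi=v+im\in\CC^3$, where $m=p\times v$. Extend the dot product complex bilinearly, and put
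$$B(\xi,\xi')=\im(\xi\cdot\xi')=v\cdot m'+v'\cdot m.$$
This is a real form of signature $(3,3)$. Each $B$--null vector $\xi$ with $\re\xi\neq0$ determines an oriented line $[\xi]$. Parallel lines have $B=0$, and two lines which are not parallel lie at distance $|B(\xi,\xi')|/|v\times v'|$.

Let $G$ be the identity component of $SO(B)$. It contains the maps
$$u_x(v+im)=v+i(m+x\times v),\qquad a_\delta(v+im)=\delta^{1/2}v+i\delta^{-1/2}m,$$
which translate lines by $x\in\RR^3$ and magnify them by $1/\delta$.

Regard the unit ball as the Klein model of $\HH^3$. The line $[\xi]$ meets it exactly when the real number $\xi\cdot\xi=|v|^2-|m|^2$ is positive. The orientation preserving isometries of $\HH^3$ act on Pl\"ucker vectors as $SO_3(\CC)<G$. If two such lines have complex distance $\zeta=d+i\varphi$, then
\begin{equation}\label{distance}
\sinh d\ge|\im\cosh\zeta|=\frac{|B(\xi,\xi')|}{\sqrt{(\xi\cdot\xi)(\xi'\cdot\xi')}}.
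\end{equation}
To check this, take $\xi=(1,0,0)$, and let $[\xi']$ pass through $(0,0,\tanh d)$ in the direction $(\cos\varphi,\sin\varphi,0)$.

\begin{lemma}\label{six}
There are null vectors $\xi_1,\dots,\xi_6$ with $0<|\re\xi_j|<1$, and numbers $\rho_j>\frac12$, such that
\begin{enumerate}
\item $|B(\xi_j,\xi_k)|>\rho_j+\rho_k$ for $j\neq k$, and
\item the closed Euclidean tubes of radius $\rho_j$ about the lines $[\xi_j]$ miss the origin, but every line through the origin meets the interior of one of them.
\end{enumerate}
These properties persist under small changes of the null vectors.
\end{lemma}

\begin{proof}
Put
$$v_1=(1,0,0),\quad m_1=(0,\tfrac43,\tfrac23),\qquad v_4=\tfrac1{\sqrt2}(1,-1,0),\quad m_4=(1,1,-1).$$
Obtain the pairs with indices $2,3$ and $5,6$ by permuting coordinates cyclically. We claim that every nonzero $w=(x,y,z)$ satisfies $|w\cdot m_j|<|w\times v_j|$ for some $j$.

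For $j=1$ this says $7y^2+16yz-5z^2<0$, which holds if $y/z\in[-2,\frac14]$. For $j=2,3$ the same is true of $z/x$ and $x/y$. If a coordinate of $w$ vanishes, one of these ratios is $0$. If the coordinates are nonzero with mixed signs, then exactly two ratios are negative. As the product of all three is $1$, one of them lies in $[-2,\frac14]$. In the remaining case we may assume that $x,y,z>0$ and that $z$ is largest. The inequality for $j=4$ says $(x+y)(x+y-4z)<0$, and so it holds.

By compactness there is $\kappa\in(\frac12,1)$ such that every $w\neq0$ satisfies $|w\cdot m_j|<\kappa|w\times v_j|$ for some $j$. Let $\xi_j=v_j+it_jm_j$ and $\rho_j=\kappa t_j$, where
$$1=t_1=t_2=t_3\ll t_4\ll t_5\ll t_6.$$
Since $|m_j|>1$, property (2) holds. For $j<k\le3$ we have $B(\xi_j,\xi_k)=2>2\kappa$. For $j<k$ and $k\ge4$ we have $|v_j\cdot m_k|\ge1$, so $|B(\xi_j,\xi_k)|\ge t_k-2t_j>\kappa(t_j+t_k)$. Finally, multiply the $\xi_j$ by a number slightly less than $1$. Persistence follows from the compactness of the set of lines through the origin.
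\end{proof}

\begin{lemma}\label{lattice}
One can choose the $\xi_j$ in lemma \ref{six}, and a lattice $\Delta<G$, so that
\begin{enumerate}
\item $\Gamma=\Delta\cap SO_3(\CC)$ is a torsion-free cocompact lattice in $SO_3(\CC)$, and
\item the orbits $\Delta\xi_j$ are disjoint, their union $\Xi$ is closed and discrete, and if we put $\rho=\rho_j$ on $\Delta\xi_j$, then
\begin{equation}\label{separate}
|B(\xi,\xi')|>\rho(\xi)+\rho(\xi')\quad\text{for all distinct }\xi,\xi'\in\Xi.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\subset\CC^3$ consist of the vectors $\xi=(z_0,\sqrt{1+i}\,z_1,\sqrt{3+3i}\,z_2)$ with $z_j=x_j+iy_j\in\ZZ[i]$. Then $B$ is integral on $\Lambda$, and
$$B(\xi,\xi)=2x_0y_0+\bigl((x_1+y_1)^2-2y_1^2\bigr)+3\bigl((x_2+y_2)^2-2y_2^2\bigr).$$
Since $2$ is not a square modulo $3$, descent shows that the form in the last four variables is anisotropic over $\QQ$. So $B$ has Witt index one on $\QQ\Lambda$: two linearly independent rational null vectors are never $B$--orthogonal.

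Solving for $y_0$ shows that rational null vectors are dense in the null cone, so we may take $\xi_j\in\QQ\Lambda$. Choose an integer $n>2\max|B(\xi_j,\xi_k)|$. Let $\Delta$ be a principal congruence subgroup of the stabilizer of $\Lambda$ in $G$, of level at least $3$ and so divisible that
$$B(q\xi_j,\xi_k)\in B(\xi_j,\xi_k)+n\ZZ\quad\text{for all }q\in\Delta\text{ and all }j,k.$$
For $j\ne k$, this shows that the orbits are disjoint and gives (\ref{separate}) between them. Distinct vectors in one orbit are linearly independent, because a rational eigenvalue of $q\in\Delta$ is $\pm1$, and the level excludes $-1$. So their product under $B$ is a nonzero multiple of $n>2\rho_j$. The set $\Xi$ lies in a rational multiple of $\Lambda$, which completes (2).

The group $\Delta$ is torsion-free, and it is a lattice by Borel and Harish-Chandra \cite{BHC}. The ternary form $\xi\cdot\xi$ is anisotropic over $\QQ(i)$, since otherwise $\xi$ and $i\xi$ would be independent $B$--orthogonal rational null vectors for some $\xi$. Hence its group of integral automorphisms is cocompact \cite{BHC}, and $\Gamma$ has finite index in that group.
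\end{proof}

Let $M_0=\HH^3/\Gamma$. Fix $h<1$ which exceeds each $|\re\xi_j|$ and differs from $|\re\xi|$ for every $\xi\in\Xi$. Define
$$\widetilde L_\delta=\{[\xi]\cap\HH^3:\ \xi\in\Xi,\ 0<\xi\cdot\xi<h^2/\delta\},$$
and give $[\xi]$ the hyperbolic tube of radius $\delta\rho(\xi)$. By (\ref{distance}) and (\ref{separate}), any two of these lines satisfy
\begin{equation}\label{apart}
\sinh d\ge|\im\cosh\zeta|>h^{-2}\delta\bigl(\rho(\xi)+\rho(\xi')\bigr)>\delta.
\end{equation}
So for small $\delta$ the closed tubes are disjoint. Being $\Gamma$--invariant, $\widetilde L_\delta$ projects to a closed embedded 1--manifold in $M_0$. This is our oriented geodesic link $L_\delta$.

The local models for $L_\delta$ are the families of Euclidean lines
$$\cF(q)=\{[q\xi]:\ \xi\in\Xi,\ 0<|\re q\xi|<h\},\qquad q\in G,$$
where $[q\xi]$ is given the Euclidean tube of radius $\rho(\xi)$. Each family is locally finite and depends only on $q\Delta\in G/\Delta$. By (\ref{separate}), its closed tubes are disjoint and no two of them are parallel. Write $\cF=\cF(1)$. It contains the six tubes of lemma \ref{six}.

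\begin{lemma}\label{recur}
A straight line which meets an open tube of $\cF$ meets open tubes of $\cF$ arbitrarily far out in both directions.
\end{lemma}

\begin{proof}
Let the line be $y+\RR w$, with $y$ in an open tube. The set $\Omega$ of $q\Delta$ such that $y$ lies in an open tube of $\cF(q)$ is an open neighborhood of the point $\Delta$. By Ratner's theorem \cite{Ra}, every forward orbit of a unipotent flow on $G/\Delta$ is equidistributed for a probability measure whose support contains the orbit. So $u_{-tw}\Delta\in\Omega$ for arbitrarily large $t$. Since $\cF(u_{-tw})=\cF-tw$, the point $y+tw$ then lies in an open tube of $\cF$. The same applies to $-w$.
\end{proof}

\subsection*{The volume of the complement}

Make $M_0$ into an orbifold with isotropy of order two along $L_\delta$. We give it a smooth negatively curved metric by the method of Gromov and Thurston \cite{GT}. Fix an odd smooth function $s$ and an even smooth function $t$ such that
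\begin{gather*}
s'(0)=1,\quad s'''(0)>0,\quad s''>0\text{ on }(0,\tfrac32),\quad s(r)=2r-1\text{ for }r\ge\tfrac32,\\
t>0,\quad t''\ge0,\quad t''(0)>0,\quad t(r)=r-\tfrac12\text{ for }r\ge\tfrac32.
\end{gather*}
On the double branched cover of a tube of radius $\rho$, use the metric (\ref{warp}) with $\theta\in\RR/2\pi\ZZ$, $0\le r\le3\rho/2$, and
\begin{equation}\label{smooth}
f(r)=2\sinh\bigl(\rho\,s(r/\rho)/2\bigr),\qquad g(r)=\cosh\bigl(\rho\,t(r/\rho)\bigr).
\end{equation}
This metric is smooth and has negative curvature, including at $r=0$. It joins smoothly to the hyperbolic metric outside the tube, where $r-\rho/2$ is the original distance to the core. By convexity of $s$ and $t$, the map $r\mapsto\max\{r-\rho/2,0\}$ back to the original tube does not increase lengths.

If we replace $\rho$ by $\delta\rho$, magnify by $1/\delta$, and let $\delta\to0$, then this metric converges smoothly to the product
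\begin{equation}\label{product}
dr^2+\rho^2s(r/\rho)^2d\theta^2+d\lambda^2.
\end{equation}
Let $Y$ be the nonpositively curved orbifold obtained from $\RR^3$ by using (\ref{product}) on each tube of $\cF$.

For a point $x$ of a nonpositively curved orbifold, put
$$I_T(x)=\inf\int_0^T\bigl(|J'|^2-K(\beta',J)|J|^2\bigr).$$
Here $K$ is sectional curvature, $\beta$ runs over the unit speed geodesics from $x$, and $J$ runs over the fields along $\beta$ with $J\perp\beta'$ and $|J(0)|=1$. Geodesics and fields are understood in orbifold charts. Writing $J$ in a parallel frame, one sees that the infimum is attained, and that it is continuous in $x$ and under smooth convergence of metrics.

\begin{lemma}\label{rank}
In $Y$ we have $I_T(0)>0$ for some $T$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there is a geodesic ray $\beta$ from the origin with a parallel field of planes $\Pi\ni\beta'$ of curvature zero. By lemmas \ref{six} and \ref{recur}, $\beta$ enters an open tube. The metric there is the product of a line and a negatively curved disk, so $\Pi$ contains the direction of the axis. The projection of $\beta$ to the disk is a nonconstant geodesic, along which $r$ is convex and proper. So $\beta$ leaves the tube transversally.

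It continues along a straight line whose backward extension meets the open tube. By lemma \ref{recur} it enters a next tube, different from the first, and again $\Pi$ contains the direction of the axis. Between the two tubes, $\Pi$ is tangent to one Euclidean plane. This plane meets both closed tubes and is parallel to both axes. Since the axes are not parallel, their distance is at most the sum of the radii. This contradicts the disjointness of the closed tubes.
\end{proof}

Fix such a $T$, and fix $0<\eta<\min\{I_T(0),1/T\}$. Call a point $x$ of a nonpositively curved orbifold \emph{$\delta$--good} if $I_T(x)>\eta$ after magnifying by $1/\delta$. Put $T_0=T+\max\rho_j+1$. In our orbifolds, whether a point outside the tubes is $\delta$--good depends only on the lines passing within $T_0\delta$ of it and on their radii. We call these lines the \emph{neighbors} of the point.

\begin{lemma}\label{many}
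There are constants $c_0,k_0>0$ such that, for all small $\delta$, there is a compact set $E_\delta\subset M_0$ of $\delta$--good points which misses the closed tubes and has volume at least $c_0$. Each of its points has at least three and at most $k_0$ neighbors.
\end{lemma}

\begin{proof}
For $x$ in the unit ball, $q=a_\delta u_{-x}$ acts on lines as the similarity $y\mapsto(y-x)/\delta$. Consider a sequence along which $\delta\to0$, $x\to0$ and $q\Delta\to\Delta$. Under these similarities the magnified hyperbolic metric converges to the Euclidean one. Also $q\Xi=q'\Xi$ with $q'\to1$, compatibly with the radii.

Suppose that $\xi=v+im$ and that $[q\xi]$ meets a fixed ball. Then $[\xi]$ passes within $o(1)$ of the origin, so
$$\delta\,\xi\cdot\xi=(1+o(1))\,\delta|v|^2=(1+o(1))\,|\re q\xi|^2.$$
Among such $\xi$, those which occur in $\widetilde L_\delta$ therefore have $q\xi$ bounded. No vector of $\Xi$ has real part of length $h$, so the image of $\widetilde L_\delta$ converges to $\cF$ on compact sets. Thus the magnified orbifolds, based at $x$, converge smoothly to $(Y,0)$.

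It follows that there are a small ball $U$ about the origin, embedded in $M_0$, and a neighborhood $\Omega$ of $\Delta$ in $G/\Delta$, with the following property. If $\delta$ is small, $x\in U$ and $a_\delta u_{-x}\Delta\in\Omega$, then $x$ is $\delta$--good, lies outside the closed tubes, and has a bounded number of neighbors. Enlarging $T_0$ once and for all so that the $(T_0-1)$--ball meets the six lines $[\xi_j]$, we ensure that it has at least three.

The group $\{u_x\}$ is the horospherical subgroup of the simple group $G$ expanded by $a_\delta$ as $\delta\to0$. So, for $x$ uniformly distributed in $U$, the points $a_\delta u_{-x}\Delta$ become equidistributed for the Haar measure on $G/\Delta$ \cite[Section 2.2]{KM}. A definite fraction of them therefore lie in $\Omega$. Let $E_\delta$ be a compact set containing half of the corresponding points $x$, by volume.
\end{proof}

The next lemma uses the barycenter method of Besson, Courtois and Gallot \cite{BCG}. The straightening is modeled on that of Lafont and Schmidt \cite{LS}, and its use on part of a manifold follows Connell and Wang \cite{CW}.

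\begin{lemma}\label{bary}
Let $L$ be a geodesic link in a closed orientable hyperbolic 3--manifold $M$. Give the orbifold with isotropy of order two along $L$ a metric of nonpositive curvature, and let $E$ be the set of $\delta$--good points. Then
$$\vol(M_L)\ge\pi^{-2}(\eta/\delta)^3\vol(E).$$
\end{lemma}

\begin{proof}
Rescale the orbifold metric so that $\delta=1$. No sphere in $M$ meets $L$ exactly once transversally, so there is no bad 2--suborbifold. By \cite[Corollary 1.3]{BLP}, the orbifold is then covered by a closed manifold $N$, say with degree $n$. Since $N$ is a Dehn filling of an $n$--fold cover of $M_L$, its simplicial volume satisfies $\|N\|\le n\vol(M_L)/v_3$, where $v_3=1.0149\ldots$ \cite[Section 6.5]{Th}. It suffices to prove that $n\vol(E)\le\pi^2\eta^{-3}\|N\|$.

Let $X$ be the universal cover of $N$, and let $d_z$ be the distance from $z\in X$. If $w\perp\nabla d_z$ is a unit vector at $x$, then $\nabla^2d_z(w,w)$ is the integral of $|J'|^2-K|J|^2$ along $[x,z]$, where $J$ is the Jacobi field equal to $w$ at $x$ and to $0$ at $z$. This is at least $I_T(x)$ if $d(x,z)\ge T$, and at least $1/T$ otherwise. So at points over $E$,
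\begin{equation}\label{hess}
\nabla^2d_z\ge\eta\,(\mathrm{Id}-\nabla d_z\otimes\nabla d_z).
\end{equation}

Assign equivariantly to each $y\in X$ a probability measure $\mu_y$ with smooth compactly supported density. The function $\int d_z\,d\mu_y(z)$ is smooth and proper, with positive definite Hessian. Given $y_0,\dots,y_k$, and $\tau$ in the nonnegative orthant $S^k_+$ of the unit sphere, put $\mu=\sum\tau_j^2\mu_{y_j}$. Let $\sigma(\tau)$ be the point where $\int d_z\,d\mu(z)$ is least. The smooth simplices $\sigma$ are equivariant and compatible with faces. Hence replacing each singular simplex by the $\sigma$ with the same vertices is chain homotopic to the identity.

For $k=3$, consider at $\sigma(\tau)$ the positive definite symmetric operators
$$Q=\int\nabla^2d_z\,d\mu,\qquad H=\int\nabla d_z\otimes\nabla d_z\,d\mu.$$
Differentiating $\int\nabla d_z\,d\mu=0$ and applying the Cauchy--Schwarz inequality gives
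$$|\langle Q\,d\sigma(\dot\tau),w\rangle|=2\Bigl|\sum_j\tau_j\dot\tau_j\int\langle\nabla d_z,w\rangle\,d\mu_{y_j}\Bigr|\le2|\dot\tau|\,\langle Hw,w\rangle^{1/2}.$$
Therefore $\det Q\,|\mathrm{Jac}\,\sigma|\le8\sqrt{\det H}$. The elementary symmetric functions of the eigenvalues of $H$ satisfy $e_1=1$, $e_2\ge9e_3$ and $e_2^2\ge3e_3$, so
$$\det(\mathrm{Id}-H)=e_2-e_3\ge\tfrac89\sqrt{3e_3}\ge\sqrt{\det H}.$$
By (\ref{hess}), $|\mathrm{Jac}\,\sigma|\le8\eta^{-3}$ wherever $\sigma$ lies over $E$. The orthant $S^3_+$ has volume $\pi^2/8$. Integrating the volume form, restricted to the preimage of $E$, over a straightened fundamental cycle $\sum c_j\sigma_j$ of $N$, we get $n\vol(E)\le\pi^2\eta^{-3}\sum|c_j|$.
\end{proof}

Lemmas \ref{many} and \ref{bary}, with $\delta=2R$, prove theorem \ref{thin} for links.

\subsection*{From links to knots}

Put $D=2\,\mathrm{diam}(M_0)+1$, and fix a small $\delta$. A \emph{site} is a pair of distinct lines of $\widetilde L_\delta$ at distance at most $D$. Its \emph{center} is the midpoint of their common perpendicular. There are finitely many sites modulo $\Gamma$. Every point of $\HH^3$ is within $\mathrm{diam}(M_0)$ of a line, so any two lines are joined by a chain of sites.

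Let $M$ be a finite cover of $M_0$, let $L'$ be a nonempty union of components of the preimage of $L_\delta$, and let $\widetilde L'\subset\widetilde L_\delta$ be its lift. Given $W>D$, call a site \emph{clean} if its two lines belong to $\widetilde L'$ and no other line of $\widetilde L'$ comes within $W$ of its center. Call $L'$ \emph{$W$--connected} if any two of its components are joined by a chain of clean sites. A point of $M$ over $E_\delta$ \emph{survives} if all its neighbors belong to $\widetilde L'$.

\begin{lemma}\label{splice}
There is $c_1>0$ such that, for each small $\delta$, the following holds for $W$ large enough in terms of $\delta$. If $L'\subset M$ is $W$--connected, then $M$ contains a simple closed geodesic $\g$ with an embedded tube of radius $c_1\delta$, and the orbifold with isotropy of order two along $\g$ has a negatively curved metric in which all surviving points are $\delta$--good. Near those points it is the hyperbolic metric of $M$.
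\end{lemma}

\begin{proof}
Let the oriented lines of a site have endpoints $(p_-,p_+)$ and $(p'_-,p'_+)$. To \emph{switch} them is to replace them by $(p_-,p'_+)$ and $(p'_-,p_+)$. Their complex distance $\zeta$ satisfies
$$\frac{\cosh\zeta+1}2=\frac{(p_--p'_+)(p'_--p_+)}{(p_--p_+)(p'_--p'_+)},$$
and switching inverts the right side. By (\ref{apart}), the new complex distance $\zeta'$ has
$$|\im\cosh\zeta'|=\frac{4\,|\im\cosh\zeta|}{|\cosh\zeta+1|^2}\ge\frac{4\delta}{(\cosh D+1)^2}.$$
So there is $c_1\in(0,\frac14)$, independent of $\delta$, such that the two switched lines are at least $4c_1\delta$ apart. Any two lines of $\widetilde L_\delta$ are also this far apart.

In the rest of the proof $\delta$ is fixed, and $o(1)$ refers to $W\to\infty$. It is uniform in $M$ and $L'$, because there are finitely many sites modulo $\Gamma$. The centers of distinct clean sites are at least $W-D$ apart.

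Choose clean sites which form a spanning tree on the set of components of $L'$. At each of these and at its translates under $\pi_1(M)$, switch the lines inside the ball of radius $W/5$ about the center. Near the boundary of this ball the new lines are $o(1)$--close to the old ones, and we join them smoothly there. Each switch merges two oriented curves, so the result is a single closed curve in $M$. It has geodesic curvature $o(1)$, and distinct lifts of it are at least $4c_1\delta-o(1)$ apart. A complete curve of curvature $o(1)$ in $\HH^3$ is at Hausdorff distance $o(1)$ from a geodesic. Hence the geodesic representative $\g$ is simple, with tube radius at least $2c_1\delta-o(1)$.

We give $\g$ a tube of varying radius. Outside the balls of radius $W/3$ about the switches, use radius $\delta\rho(\xi)$ where $\g$ follows $[\xi]$. Inside the balls of radius $W/4$, use radius $c_1\delta$. In between, interpolate monotonically, with first and second derivatives $o(1)$. Outside the balls of radius $W/5$, the strands of $\g$ are $o(1)$--close to those of $L'$ and their radii are no larger. So this tube is embedded.

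After a radial change of coordinate depending smoothly on $\rho$, the metrics (\ref{smooth}) form a smooth family $\nu_\rho$ on a fixed orbifold tube, with $\nu_\rho$ hyperbolic outside radius $\rho$. Along $\g$ use $\nu_{\rho(\lambda)}$, where $\rho(\lambda)$ is the radius just chosen. The radius stays in a fixed compact subinterval of $(0,\infty)$, and each $\nu_\rho$ has strictly negative curvature. Letting $\rho$ vary changes the curvature by $o(1)$, so it stays negative.

A surviving point has three neighbors in $\widetilde L'$, so it is at least $W-T_0\delta$ from every switch. Near it, the lifts of $\g$ are therefore $o(1)$--close to its neighbors and have the same radii. Since $E_\delta$ is compact and $I_T$ is continuous, all surviving points remain $\delta$--good and outside the tube when $W$ is large.
\end{proof}

\begin{lemma}\label{cover}
For each small $\delta$ and each $W>D$, there are a finite cover $M$ of $M_0$ and a $W$--connected link $L'\subset M$ for which the surviving points make up at least $2^{-k_0-1}$ of the volume of the preimage of $E_\delta$.
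\end{lemma}

\begin{proof}
Given two distinct lines of $\widetilde L_\delta$, high powers of the generators of their stabilizers generate a quasiconvex free subgroup of rank two in $\Gamma$. By Agol's theorem that $\Gamma$ is virtually compact special \cite{Ag2}, and the virtual retractions of Haglund and Wise \cite{HW}, we may take this subgroup to be a retract of a finite index subgroup of $\Gamma$. The two stabilizers then have independent classes in the first rational homology of that subgroup, and of all its finite index subgroups.

Modulo $\Gamma$ there are finitely many pairs of distinct lines at distance at most $2W$. So there is a normal subgroup $\Gamma_1<\Gamma$ of finite index in which all such pairs have independent classes. Choose a homomorphism $\Gamma_1\to\ZZ^2$ which keeps these finitely many pairs of classes independent. Reduce it modulo a large prime $p$, and let $M$ be the cover given by the kernel. For a line $A$, let $w_A\in\FF_p^2$ be the image of a generator of its stabilizer in $\Gamma_1$. Then $w_A$ and $w_{A'}$ form a basis whenever $0<d(A,A')\le2W$.

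The deck group $\FF_p^2$ acts on $M$. Write $A+z$ for the translate by $z$ of the closed geodesic covered by $A$. Thus $A+z=A+z'$ exactly when $z-z'\in\FF_pw_A$. Lines with independent vectors $w$ have no translate in common. Form $L'$ by keeping each component of the preimage of $L_\delta$ independently with probability $\frac12$.

Fix an ordered site $(A,A')$, and let $C_1,\dots,C_m$ be the other lines of $\widetilde L_\delta$ within $W$ of its center. Any two translates of $A$, possibly equal, can be written $A+z_1$ and $A+z_2$ with $z_1,z_2\in\FF_pw_{A'}$. For $t\in\FF_p$, consider the event that
$$A'+tw_A\text{ is kept, and all the }C_j+z_1+tw_A\text{ and }C_j+z_2+tw_A\text{ are discarded}.$$
If this occurs and $A+z_1$, $A+z_2$ are kept, then both are joined to $A'+tw_A$ by clean sites. The event involves at most $2m+1$ components, and it has probability at least $2^{-2m-1}$. Each component is involved for at most two values of $t$. So we can select $p/(2m+2)$ or more of these events which involve disjoint sets of components, and are therefore independent. The probability that none occurs is exponentially small in $p$.

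Modulo $\Gamma_1$, there are $O(p^2)$ choices of $(A,A')$, $z_1$ and $z_2$. So with probability tending to $1$ as $p\to\infty$, for every site $(A,A')$, any two kept translates of $A$ are joined by clean sites to a common kept translate of $A'$. Since sites connect all the lines, $L'$ is then $W$--connected, provided it is nonempty.

Each point over $E_\delta$ survives with probability at least $2^{-k_0}$. Hence, with probability at least $2^{-k_0-1}$, the surviving fraction is at least $2^{-k_0-1}$. For large $p$, some outcome has both properties.
\end{proof}

\begin{proof}[Proof of theorem \ref{thin}]
Given a small $R$, put $\delta=R/c_1$. Choose $W$ by lemma \ref{splice}, then $M$ and $L'$ by lemma \ref{cover}. Lemma \ref{splice} gives a simple closed geodesic $\g\subset M$ with an embedded tube of radius $R$. By lemmas \ref{many} and \ref{bary},
$$\vol(M_\g)\ge\frac1{\pi^2}\Bigl(\frac{\eta c_1}{R}\Bigr)^3\,2^{-k_0-1}c_0\,\frac{\vol(M)}{\vol(M_0)}.$$
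None of $\eta$, $c_0$, $c_1$, $k_0$ or $M_0$ depends on $R$.
\end{proof}

\section{Applications}

We begin with the bound on tube radii due to Gabai, Meyerhoff and Thurston.

\begin{theorem}[{\cite{GMT}; see also \cite[Theorem 3.1]{Ag}}]\label{gmt}
A shortest geodesic in a closed orientable hyperbolic 3--manifold has tube radius at least $.8314/2$.
\end{theorem}

Bridgeman \cite{Br} conjectured that drilling a geodesic of length $l$ adds at most $\pi l$ to the volume. The computations in \cite{Ag} indicate that this fails in general. It can fail only when the tube is thin.

\begin{corollary}\label{bridgeman}
In the setting of theorem \ref{bound}, if $R\ge.305$ then $\vol(M_\g)<\vol(M)+\pi l$. If $M$ is closed and $\g$ is a shortest geodesic, then $\vol(M_\g)<\vol(M)+.82\,\pi l$.
\end{corollary}

\begin{proof}
The function $e^{-2R}\coth2R$ is decreasing. It is less than $1$ at $2R=.61$, and less than $.64$ at $2R=.8314$. Apply theorems \ref{bound} and \ref{gmt}.
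\end{proof}

\noindent{\bf Remark}\quad Viaggi \cite{Vi} obtained the second statement with an unspecified constant in place of $.82\,\pi$.

\medskip
Przeworski \cite{Pr} gave a universal upper bound for the density of a tube packing. Our results show that the best density stays bounded away from zero as the radius shrinks.

\begin{corollary}
There is $c>0$ such that, for all small $R$, some closed orientable hyperbolic 3--manifold $M$ contains an embedded tube of radius $R$, about a single closed geodesic, with volume at least $c\vol(M)$. For tubes about links one may take $M=M_0$.
\end{corollary}

\begin{proof}
For the examples of theorem \ref{thin}, theorem \ref{bound} gives $cR^{-3}\vol(M)\le\vol(M)+\pi l/R$ when $R$ is small. So $\pi l\sinh^2R\ge(c-R^3)\vol(M)$.
\end{proof}

We have not found the best constant in theorem \ref{sharp}, and the proof gives no numerical value for it. If $b(R)$ is the supremum of $(\vol(M_\g)-\vol(M))/l$ over geodesics with tube radius at least $R$, then we have shown that
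$$c\le\frac{2b(R)/\pi-1}{e^{-2R}\coth2R}\le1\qquad\text{for all }R>0.$$
We do not know whether this ratio has a limit as $R\to0$ or as $R\to\infty$.

\end{document}
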